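\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\newcommand{\GL}{{\rm GL}}
\newcommand{\St}{{\rm St}}
\newcommand{\End}{{\rm End}}
\newcommand{\Wh}{{\rm Wh}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm1}{Theorem A}
\newtheorem*{thm2}{Theorem B}
\newtheorem*{thm3}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Lie powers and homotopy groups of suspensions]{Lie powers and cyclic summands in the homotopy groups of suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\baselineskip=16pt

\begin{abstract}
Huang and Theriault have conjectured that the homotopy groups of a rationally hyperbolic finite complex contain exponentially many direct summands $\Z/p^r$, for every prime power $p^r$. For a suspension this is known when $p$ is sufficiently large. We prove it for torsion-free suspensions at every odd prime and for every $r$, which answers a question of Boyde for these spaces. For an arbitrary double suspension we prove it for all but finitely many prime powers. The proofs adapt the method by which Erdmann and Johnson locate tilting summands of tensor powers in modular Lie powers.
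\end{abstract}
\maketitle

\section{Introduction}
Let $Y$ be a simply connected finite complex. Then either $\pi_*(Y)\otimes\Q$ is finite-dimensional, or it grows exponentially, and in the second case $Y$ is called \emph{rationally hyperbolic}. A suspension $\Sigma X$ is rationally a wedge of spheres, so it is rationally hyperbolic exactly when $\dim \tilde H_*(X;\Q)\geq 2$. For a prime power $p^r$ and a finitely generated abelian group $A$, let $s_r(A)$ be the number of summands $\Z/p^r$ in a decomposition of $A$ into indecomposable groups. Following Huang and Wu~\cite{HW}, we call $Y$ \emph{$\Z/p^r$-hyperbolic} if
$$
\liminf_{n\to\infty}\ \frac1n\log \sum_{i\leq n}s_r(\pi_i(Y))>0.
$$
Huang and Theriault~\cite[Conjecture 1.6]{HT} conjecture that a rationally hyperbolic finite complex is $\Z/p^r$-hyperbolic for all primes $p$ and all $r\geq1$. This sharpens the hyperbolic half of Moore's conjecture, which asks only for torsion of unbounded order. (The recent counterexample~\cite{CM} to Moore's conjecture concerns the other half.)

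Selick~\cite{Se} used $K$-theory to find torsion of unbounded order for torsion-free suspensions. The work closest to ours is that of Boyde~\cite{B1}, who proved the conjecture for a wedge of two spheres. It follows that it holds for $\Sigma X$ at all sufficiently large primes, where $\Sigma X$ splits into spheres. Further families are treated in \cite{HT, H, BCHST}, mostly away from a finite set of primes, and complexes related to Moore spaces in \cite{HW, B2, HWY}. At an arbitrary odd prime, Boyde gave a $K$-theoretic criterion for the total number of $p$-torsion summands in $\pi_*(\Sigma X)$ to grow exponentially. It applies when $X$ is a complex projective space, a Grassmannian or a unitary group, apart from small cases. This criterion does not control the orders of the summands, and Boyde asked whether one can conclude $\Z/p^r$-hyperbolicity for every $r$. Our main results are as follows.

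\begin{thm1}
Let $p$ be an odd prime and let $X$ be a connected finite complex such that $\Sigma X$ is rationally hyperbolic. Suppose that either
\begin{itemize}
\item[(i)] $H_*(X;\Z)$ has no $p$-torsion, or
\item[(ii)] $X$ is a suspension and its complex $K$-homology has no $p$-torsion.
\end{itemize}
Then $\Sigma X$ is $\Z/p^r$-hyperbolic for every $r\geq1$.
\end{thm1}

Part (i) settles the conjecture for torsion-free suspensions at odd primes, and in particular answers Boyde's question for all of his examples. If we allow torsion, or the prime $2$, we lose finitely many values of $r$.

\begin{thm2}
Let $X$ be a connected finite complex such that $\Sigma X$ is rationally hyperbolic. Suppose that $X$ is a suspension, or that $H_*(X;\Z)$ is torsion-free. Then $\Sigma X$ is $\Z/p^r$-hyperbolic for all but finitely many prime powers $p^r$.
\end{thm2}

We do not settle these finitely many exceptions, nor the conjecture for complexes outside the two theorems.

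Our method comes from the paper of Erdmann and Johnson~\cite{EJ} on the Lie powers $L^k(E)$ of the natural module $E$ for $\GL(2)$. To find summands of $E^{\otimes k}$ in $L^k(E)$, even when $p$ divides $k$, they first find tensor products of small modules in $L^k(E)$, with multiplicities given by Witt's formula. They then use two devices. A tensor factor $E$, the Steinberg module in characteristic $2$, turns a non-tilting module into a summand of a tensor power \cite[Lemma 3.2]{EJ}; and an injective submodule of a Lie power splits off \cite[Section 5]{EJ}. In Section 4 we use their tensor products and the second device to obtain identities in the group algebra of the symmetric group. These reduce the conjecture to finding \emph{one} summand $\Z/p^r$ for each of sufficiently many smash powers. That summand is supplied by the following theorem, which we prove in Section 3 by combining the first device with a lemma on derivations.

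\begin{thm3}
Let $p$ be an odd prime, let $M$ be a free $\Z_p$-module of finite rank $d\geq1$, and let $g$ be an automorphism of $M$ whose eigenvalues lie in $\Z_p$. Let $r\geq1$. There is an integer $k_0$ such that, for each $k\geq k_0$ with $k\equiv k_0 \bmod d$, there is a unit $u\in\Z_p$ for which the cokernel of $g^{\otimes k}-u$ on $M^{\otimes k}$ has a direct summand $\Z/p^r$.
\end{thm3}

Theorem A is proved in Section 5 and Theorem B in Section 6.

\section{Polynomial representations and $K(1)$-local homotopy groups}
Fix a prime $p$. We write $R=\Z_{(p)}$, and $\Z_p$ for the $p$-adic integers. A bar denotes reduction modulo $p$.

\medskip
{\bf 2.1 } \ For any abelian group $A$, let $A[p^r]$ be the subgroup killed by $p^r$, and let $s_r(A)$ be the dimension of the image of
$$p^{r-1}:A[p^r]\longrightarrow A/p^rA.$$
For finitely generated modules over $\Z$, $R$ or $\Z_p$ this counts the summands $\Z/p^r$. We shall use two elementary facts.
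\begin{itemize}
\item[(2.1a)] If a homomorphism $A\to B$ maps $A[p^r]$ onto $B[p^r]$, then $s_r(A)\geq s_r(B)$.
\item[(2.1b)] Let $\phi$ be an endomorphism of a $\Z_p$-lattice $T$. Suppose that $\phi v\in p^rT$, and that no $v'\equiv v\bmod p$ has $\phi v'\in p^{r+1}T$. Then the cokernel of $\phi$ has a summand $\Z/p^r$.
\end{itemize}
The first is immediate from the definition. For the second, put $\phi$ in Smith normal form. If no diagonal entry had valuation $r$, we could obtain such a $v'$ by deleting the coordinates of $v$ at the entries of valuation less than $r$.

\medskip
{\bf 2.2 } \ Let $E$ be the natural module for the group scheme $\GL(d)$ over $\F_p$. We write $L(\lambda)$, $\Delta(\lambda)$, $\nabla(\lambda)$ and $T(\lambda)$ for the simple, Weyl, dual Weyl and indecomposable tilting modules of highest weight $\lambda$. The following facts are standard; see \cite[(1.1)]{EJ} for the first and \cite[II.3, II.4, II.E]{J} for the others.
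\begin{itemize}
\item[(2.2a)] If $\mu$ is a $p$-regular partition of $k$ with at most $d$ parts, then $T(\mu)$ is a summand of $E^{\otimes k}$. This applies whenever $\mu_1>\cdots>\mu_d\geq0$.
\item[(2.2b)] ${\rm Ext}^1$ vanishes between tilting modules.
\item[(2.2c)] If $\lambda$ is dominant and $\lambda+\nu$ is dominant for each weight $\nu$ of a finite-dimensional module $U$, then $\nabla(\lambda)\otimes U$ has a filtration by the modules $\nabla(\lambda+\nu)$. This follows from the tensor identity and Kempf's vanishing theorem.
\item[(2.2d)] If $\lambda=(p^m-1)(d-1,\ldots,1,0)$, then $\Delta(\lambda)\cong\nabla(\lambda)\cong L(\lambda)$. This is the $m$th Steinberg module.
\end{itemize}

\medskip
{\bf 2.3 } \ From now on, spectra and simply connected spaces are localized at $p$. For a space or spectrum $Z$ we write $J_n(Z)$ for the $n$th stable homotopy group of its $K(1)$-localization. Let $K$ and $KO$ denote $p$-complete complex and real $K$-theory. Let $\ell$ be an integer generating $(\Z/p^2)^\times$ if $p$ is odd, and let $\ell=3$ if $p=2$. For a finite spectrum $Z$ we have
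\begin{equation}\label{chern}
K_i(Z)\otimes\Q\cong\bigoplus_t H_{i-2t}(Z;\Q_p),
\end{equation}
and the Adams operations $\psi^\ell$ and $\psi^{-1}$ act on the $t$th summand as $\ell^t$ and $(-1)^t$. We need the following results.
\begin{itemize}
\item[(2.3a)] $L_{K(1)}S^0$ is the fibre of $\psi^\ell-1:KO\to KO$. For odd $p$ one may replace $KO$ by $K$ (see~\cite[Section 4]{Bo}).
\item[(2.3b)] Put $q=2p-2$ for odd $p$ and $q=4$ for $p=2$, and let $n>1$. If $q$ divides $n+1$, then $J_n(S^0)$ is cyclic of order $p^{1+v_p(n+1)}$. Otherwise it is killed by $p$ (see \cite{Ad, Bo}).
\item[(2.3c)] Each Moore spectrum $S/p^s$ has a $v_1$-self map of positive degree, and this is a $K(1)$-equivalence. Any map between two such spectra, or their suspensions, commutes with suitable iterates of these self maps (see~\cite{HS}).
\item[(2.3d)] The map $\Omega^\infty S^0\to\Omega^\infty L_{K(1)}S^0$ has a section up to homotopy on $2$-connected covers. This is Sullivan's splitting $SG\simeq J\times{\rm coker}\,J$ (see~\cite[Chapters V and VIII]{M}).
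\end{itemize}

\section{Tensor powers of a $p$-adic lattice}
In this section we prove Theorem C. We first produce, in a ring of rational functions, an element which is invariant modulo $p^r$ and cannot be corrected to an invariant modulo $p^{r+1}$. We then move this element into a tensor power.

\begin{lemma}\label{derivation}
Let $F$ be a field of characteristic $p$ with $[F:F^p]$ finite, and let $D$ be a non-zero derivation of $F$. Then $f^{p-1}Df\notin D(F)$ for some $f\in F$.
\end{lemma}

\begin{proof}
We use Hochschild's identity~\cite{Ho}, valid for any derivation in characteristic $p$:
$$D^{p-1}(f^{p-1}Df)=f^{p-1}D^pf-(Df)^p.$$
(It is obtained by expanding $D^p(f^p)$ over $\Z$ and dividing by $p$.) Each $D^{p^i}$ is a derivation, so it kills $p$th powers. Since $D^{p^{i+1}-1}=(D^{p^i})^{p-1}D^{p^i-1}$, induction gives
\begin{equation}\label{hoch}
D^{p^i-1}(f^{p-1}Df)=f^{p-1}D^{p^i}f-(D^{p^{i-1}}f)^p\qquad(i\geq1).
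\end{equation}
The derivations of $F$ form a finite-dimensional $F$-space. Take a relation $\sum_{i=0}^nc_iD^{p^i}=0$ with $c_i\in F$, $c_n=1$ and $n$ minimal. Then $n\geq1$. The operator $Q=\sum_{i=0}^n c_iD^{p^i-1}$ kills $D(F)$, and by \eqref{hoch}
$$Q(f^{p-1}Df)=-\sum_{i=1}^nc_i(D^{p^{i-1}}f)^p.$$
By the minimality of $n$ there are $f_1,\ldots,f_n\in F$ for which the matrix $(D^{p^{i-1}}f_j)$ is invertible. It remains invertible when its entries are raised to the $p$th power. As $c_n=1$, we have $Q(f_j^{p-1}Df_j)\neq0$ for some $j$.
\end{proof}

The next proof follows $p$th powers through a Bockstein spectral sequence, in the manner of Browder~\cite{Br}. Lemma \ref{derivation} ensures that no page is skipped.

\begin{proposition}\label{nogaps}
Let $p$ be odd. Let $\cO$ be a discrete valuation ring with maximal ideal $p\cO$ and residue field $F$, where $[F:F^p]$ is finite. Let $\gamma$ be an automorphism of $\cO$, some power of which is the identity modulo $p$ but not modulo $p^2$. Let $F_s$ be the image in $F$ of
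$$\cO_s=\{f\in\cO:\gamma f\equiv f\bmod p^s\}.$$
Then each $F_s$ is a subfield, and $F_s\neq F_{s+1}$ for all $s\geq1$.
\end{proposition}

\begin{proof}
The set $\cO_s$ is a subring, and it contains the inverse of each of its elements which is a unit of $\cO$. So $F_s$ is a field. Put $\delta=\gamma-1$, so that
\begin{equation}\label{leibniz}
\delta(ff')=\gamma(f)\,\delta f'+f'\,\delta f.
\end{equation}
For $s\geq1$ let $B_s$ be the image of $p^{1-s}\delta(\cO_{s-1})$ in $F$. It is an $F_s$-subspace by \eqref{leibniz}, and $B_s\subseteq B_{s+1}$. Since $\cO_s\cap p\cO=p\cO_{s-1}$, we may define
$$\beta_s:F_s\to F/B_s,\qquad \bar f\mapsto p^{-s}\delta f\qquad(f\in\cO_s).$$
This is a derivation, with kernel $F_{s+1}$ and image $B_{s+1}/B_s$. If $\gamma f=f+p^sw$ then $\gamma f^p\equiv f^p+p^{s+1}f^{p-1}w\bmod p^{s+2}$, because $p$ is odd. Hence
\begin{equation}\label{browder}
\beta_{s+1}(\bar f^{\,p})=\bar f^{\,p-1}\beta_s(\bar f)\quad\mbox{in } F/B_{s+1}.
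\end{equation}

We claim that $[F:F_s]$ is finite and that $F/B_s$ has dimension one over $F_s$. The automorphism $\gamma$ has finite order on $F$, so $F$ is a finite Galois extension of its fixed field $F_1$. The $F_1$-linear map $\delta$ on $F$ has one-dimensional kernel, and therefore one-dimensional cokernel $F/B_1$. Suppose the claim holds for $s$. Since $F_s^p\subseteq F_{s+1}$, the degree $[F:F_{s+1}]$ is finite. Thus $\beta_s$ is an $F_{s+1}$-linear map between spaces of the same finite dimension. Its kernel is one-dimensional, and hence so is its cokernel $F/B_{s+1}$. This proves the claim.

Let $\gamma^t$ be the power in the hypothesis. Then $(\gamma^t-1)/p$ induces a non-zero derivation of $F$ which vanishes on $F_2$. It cannot vanish on $F_1$, since $F$ is separable and algebraic over $F_1$. So $\beta_1\neq0$.

Finally suppose that $\beta_s\neq0$. By the claim we may identify $F/B_s$ with $F_s$. Then $\beta_s$ becomes a non-zero derivation $D$ of $F_s$, and $F/B_{s+1}$ becomes $F_s/D(F_s)$. Lemma \ref{derivation} and \eqref{browder} show that $\beta_{s+1}\neq0$.
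\end{proof}

We next extend \cite[Lemma 3.2]{EJ} to arbitrary rank and to lattices. For the effect of a large Steinberg module on filtrations, see also Andersen~\cite{An}.

\begin{lemma}\label{steinberg}
Let $M$ be a free $\Z_p$-module of rank $d\geq1$, let $G$ be the group scheme $\GL(M)$, and let $U$ be a polynomial $G$-lattice of degree $n$. There is a non-zero $G$-lattice $\St$ such that, for all large $j$,
$$\End(\St)\otimes U\otimes{\det}^j$$
is a direct summand of a direct sum of copies of $M^{\otimes(n+jd)}$.
\end{lemma}

\begin{proof}
Take $\lambda$ as in (2.2d) with $p^m-1>n$, and let $\St$ be the Weyl lattice of highest weight $\lambda$. For each weight $\nu$ of $U$, the entries of $\lambda+\nu$ are non-negative and strictly decreasing. By (2.2c), the module $\overline{\St}\otimes\bar U$ has a filtration by the $\nabla(\lambda+\nu)$. The same applies to its contravariant dual, since $\overline{\St}$ is simple. So it is a tilting module, and its indecomposable summands have the form $T(\lambda+\nu)$. By (2.2a) it is a summand of a sum of copies of a tensor power of $E=\bar M$.

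For $j\geq\lambda_1$ the module $\overline{\St}^{\,*}\otimes\det^j\cong\overline{\St}\otimes\det^{j-\lambda_1}$ is also a summand of a tensor power, by (2.2d) and (2.2a). Taking the tensor product proves the lemma modulo $p$.

Let $T_1$ be the lattice in the statement, and let $T_2$ be a sum of copies of $M^{\otimes(n+jd)}$ such that $\bar T_1$ is a summand of $\bar T_2$. Both are lattices for a Schur algebra over $\Z_p$. By (2.2b) and Nakayama's lemma, ${\rm Ext}^1(T_1,T_2)={\rm Ext}^1(T_2,T_1)=0$. Hence the inclusion and projection lift to maps $T_1\to T_2\to T_1$. The composite is the identity modulo $p$, so it is an automorphism.
\end{proof}

\begin{thm3}
Let $p$ be an odd prime, let $M$ be a free $\Z_p$-module of finite rank $d\geq1$, and let $g$ be an automorphism of $M$ whose eigenvalues lie in $\Z_p$. Let $r\geq1$. There is an integer $k_0$ such that, for each $k\geq k_0$ with $k\equiv k_0 \bmod d$, there is a unit $u\in\Z_p$ for which the cokernel of $g^{\otimes k}-u$ on $M^{\otimes k}$ has a direct summand $\Z/p^r$.
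\end{thm3}

\begin{proof}
Let $G=\GL(M)$ act on polynomial functions on $\End(M)$ by right translation. Adjoin a variable $z$ to this ring of functions to obtain a polynomial ring $A$ over $\Z_p$. Define an automorphism $\gamma$ of $A$ by
$$(\gamma f)(x)=f(xg),\qquad \gamma z=(1+p)z.$$
It extends to the localization $\cO$ of $A$ at the prime ideal $pA$. Note that $\cO$ contains the coordinate ring $\Z_p[G]$.

We check the hypothesis of Proposition \ref{nogaps}. Let $t$ be the order of $g$ modulo $p$, so that $\gamma^t$ is the identity modulo $p$. If $p\nmid t$ then $\gamma^tz\not\equiv z\bmod p^2$. If $p\mid t$, it suffices to show that $g^t\not\equiv1\bmod p^2$. Suppose otherwise. Then $h=\exp(p^{-1}\log g^t)$ lies in $\Q_p[g]$ and satisfies $h\equiv1\bmod p$ and $h^p=g^t$. The element $g^{t/p}h^{-1}$ has order dividing $p$, and its eigenvalues lie in $\Q_p$. Since $\Q_p$ has no primitive $p$th root of unity, $g^{t/p}=h$. This contradicts the definition of $t$.

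Hence there is an element $f\in\cO_r$ with $\bar f\notin F_{r+1}$. Let $f'\in A\setminus pA$ be a denominator of $f$. The element $(\prod_{i=0}^{t-1}\gamma^if')^{p^r}$ is a unit of $\cO$ lying in $\cO_{r+1}$, so after multiplying by it we may assume that $f\in A$. Now $\gamma$ preserves the degree in $z$ and the degree in the other variables. Each bihomogeneous component of $f$ therefore lies in $\cO_r$, and at least one of them has residue outside $F_{r+1}$. Thus we may take $f=z^if_0$, where $f_0$ belongs to the $G$-lattice $U$ of homogeneous polynomial functions of some degree $n$. With $u_0=(1+p)^{-i}$ we have $gf_0\equiv u_0f_0\bmod p^r$.

Let $\St$ be as in Lemma \ref{steinberg}, and put $T=\End(\St)\otimes U$ and $v=1\otimes f_0$. Then $(g-u_0)v\in p^rT$. Choose a linear form $\tau$ on $\End(\St)$ with $\tau(1)=1$, and define
$$\chi:T\to\Z_p[G],\qquad \chi(\alpha\otimes f_1)(x)=\tau(x\alpha x^{-1})f_1(x).$$
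This map is $G$-equivariant, and $\chi(v)=f_0$. If $v'\equiv v\bmod p$ and $(g-u_0)v'\in p^{r+1}T$, then $z^i\chi(v')$ is an element of $\cO_{r+1}$ with residue $\bar f$, which is impossible. By (2.1b), the cokernel of $g-u_0$ on $T$ has a summand $\Z/p^r$.

The same then holds for $g-u_0\det(g)^j$ on $T\otimes\det^j$. By Lemma \ref{steinberg} it holds for this operator on $M^{\otimes(n+jd)}$, for all large $j$.
\end{proof}

\begin{remark}\normalfont
The condition on the eigenvalues cannot be dropped. If $d=p$ and $g$ permutes a basis cyclically, then the cokernel of $g^{\otimes k}-u$ is a sum of copies of $\Z_p/(u^p-1)$. This group never has order $p$.
\end{remark}

\section{Tensor products inside Lie powers}
In this section $p$ is any prime. The group algebra $RS_k$ acts on the left of a $k$th tensor power by place permutations. Let $\omega_k\in RS_k$ be the element which sends $v_1\otimes\cdots\otimes v_k$ to the left-normed Lie product $[v_1,\ldots,v_k]$. The image of $\omega_k$ is the Lie power $L^k$, and $\omega_k^2=k\omega_k$. Fix distinct primes $a$ and $b$ different from $p$, and put
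$$\epsilon=(ab)^{-1}\,\omega_a\otimes\omega_b\in RS_{a+b}.$$
This is an idempotent with image $L^a\otimes L^b$.

Let $\mathcal W_i$ be the set of Lyndon words in two letters in which each letter occurs $i$ times. By Witt's formula $|\mathcal W_i|\sim\binom{2i}{i}/2i$, so that $|\mathcal W_i|\geq2^i$ for large $i$. The following proposition is modelled on \cite[(3.1) and Section 5]{EJ}. Related splittings of tensor algebras appear in \cite{SW, LLW}.

\begin{proposition}\label{lie}
Let $i\geq1$ and $k=i(a+b)$. There are elements $a_w,b_w\in RS_k$, for $w\in\mathcal W_i$, such that
$$b_{w'}\,\omega_k\,a_w=\begin{cases}\epsilon^{\otimes i}&\mbox{if } w=w',\\ 0&\mbox{otherwise.}\end{cases}$$
\end{proposition}

\begin{proof}
Let $V$ be free over $R$ on $x_1,\ldots,x_k$. We identify the multilinear part of $V^{\otimes k}$ with $RS_k$, by applying the latter to $x_1\otimes\cdots\otimes x_k$. The multilinear part of $L^k(V)$ is then $\omega_kRS_k$.

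In the standard bracketing of $w\in\mathcal W_i$, substitute elements of $L^a(V)$ for the occurrences of the first letter and elements of $L^b(V)$ for those of the second. This gives a natural map
$$(L^a(V)\otimes L^b(V))^{\otimes i}\to L^k(V),$$
induced by an element $c_w=c_w\epsilon^{\otimes i}$ of $\omega_kRS_k$. Write $c_w=\omega_ka_w$.

We claim that the sum of these maps over $w$ is injective modulo $p$. Put $A=L^a(\bar V)$ and $B=L^b(\bar V)$. Since $a\nmid b$, no element of the union of a basis of $A$ and a basis of $B$ lies in the Lie subalgebra generated by the others. By the Shirshov--Witt theorem this homogeneous set freely generates a Lie subalgebra (see \cite[Chapter 2]{Re}). So it suffices to prove injectivity in the free Lie algebra on $A\oplus B$, or in the tensor algebra on $A\oplus B$. The latter is a direct sum of components indexed by words in the two letters. When the bracketing of $w$ is expanded, exactly one term lies in the component of $w$, and all other terms lie in components of lexicographically larger words (see \cite[Theorem 5.1]{Re} and its proof). The claim follows by triangularity.

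Taking multilinear parts, we obtain a map of right $RS_k$-modules
$$\bigoplus_{w\in\mathcal W_i}\epsilon^{\otimes i}RS_k\longrightarrow RS_k,\qquad(\alpha_w)\mapsto\sum c_w\alpha_w,$$
which is injective modulo $p$. Modulo $p$ its source is a projective $\F_pS_k$-module, hence injective, and so the map splits. A retraction lifts to $R$, because $RS_k$ is free. The resulting endomorphism of the source is the identity modulo $p$, and hence invertible. So the map has a left inverse, and its components are left multiplications by the required elements $b_w$.
\end{proof}

We shall also need summands of tensor powers which occupy only a few degrees. Their construction uses the ladders of James~\cite{Ja}; compare Smith's idempotents in \cite[Appendix C]{Ra}.

\begin{lemma}\label{narrow}
Let $V$ be a non-zero finite-dimensional graded $\Q$-vector space, and let $S_j$ act on $V^{\otimes j}$ with the Koszul signs. There is a constant $C$ such that, for each large $j$, there is an idempotent $e_j\in RS_j$ for which $e_jV^{\otimes j}$ is non-zero and concentrated in an interval of degrees of length at most $C$.
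\end{lemma}

\begin{proof}
Let $d_0$ and $d_1$ be the dimensions of the even and odd parts of $V$. Let $\mathcal H$ be the set of nodes $(x,y)$, in row $x$ and column $y$, with $x\leq d_0$ or $y\leq d_1$. Give $(x,y)$ the \emph{level} $(y-1)+(p-1)(x-1)$. This is congruent modulo $p$ to its residue $y-x$. The nodes of $\mathcal H$ of level less than $t$ form the diagram of a partition $\lambda^t$. Each level contains at most $d_0+d_1$ nodes of $\mathcal H$. It is therefore enough to treat $j=|\lambda^t|$ for large $t$, since for the other values we may tensor with the identity on a bounded number of factors.

Let $\mathbf i$ be the sequence of residues of the nodes of $\lambda^t$, listed in order of level. It is the residue sequence of a standard tableau of shape $\lambda^t$. We claim that every standard tableau with residue sequence $\mathbf i$ and shape inside $\mathcal H$ has shape $\lambda^t$. Indeed, a node of $\mathcal H$ which can be added to a diagram lying between $\lambda^u$ and $\lambda^{u+1}$ has level between $u$ and $u+p-1$. If its residue is $u$ then its level is $u$. The claim follows by induction on $u$.

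Let $e_j$ be the sum of Young's seminormal idempotents over all standard tableaux with residue sequence $\mathbf i$. By Murphy~\cite{Mu}, it lies in $RS_j$. The image in $V^{\otimes j}$ of a seminormal idempotent of shape $\lambda$ has as its character the hook Schur function of $\lambda$, which is non-zero exactly when $\lambda$ lies inside $\mathcal H$ (see~\cite{BR}). So the character of $e_jV^{\otimes j}$ is a positive multiple of the hook Schur function of $\lambda=\lambda^t$.

For large $t$ this diagram contains the $d_0\times d_1$ rectangle. By \cite[Theorem 6.20]{BR} the function is then
$$s_\mu(\xi_1,\ldots,\xi_{d_0})\,s_\nu(\eta_1,\ldots,\eta_{d_1})\prod_{x,y}(\xi_x+\eta_y),$$
where $\mu_x=\lambda_x-d_1$ and $\nu_y=\lambda'_y-d_0$. The differences between the first $d_0$ rows of $\lambda^t$, and between its first $d_1$ columns, are bounded independently of $t$. Thus the function is a monomial times a polynomial of bounded degree, and the lemma follows.
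\end{proof}

\section{Homotopy groups of torsion-free suspensions}
We now carry Proposition \ref{lie} over to homotopy groups and prove Theorem A. Until that proof, $p$ may be any prime. The algebra $RS_k$ acts on the suspension spectrum of $X^{\wedge k}$, and each of its elements is induced by a self map of the space $\Sigma X^{\wedge k}$. The first lemma is a standard calculation with Hopf invariants, of the kind which underlies \cite{SW} and \cite{HW}.

\begin{lemma}\label{hopf}
Let $X$ be a connected finite complex and let $k\geq2$. There are homomorphisms
$$\pi_n(\Sigma X^{\wedge k})\stackrel{\Wh}{\longrightarrow}\pi_n(\Sigma X)\stackrel{h}{\longrightarrow}\pi_n^s(\Sigma X^{\wedge k})$$
whose composite is stabilization followed by $\omega_k$.
\end{lemma}

\begin{proof}
Identify $\Omega\Sigma X$ with the James construction $\mathcal JX$. Let $h_i$ be the stable James--Hopf map from $\mathcal JX$ to $X^{\wedge i}$. For a finite complex $Y$, the product over $i\geq0$ of the groups of stable maps $Y_+\to X^{\wedge i}$ is a ring. By the Cartan formula~\cite{BS}, the rule $\alpha\mapsto1+\sum_{i\geq1}h_i\alpha$ is a homomorphism from $[Y,\mathcal JX]$ to the units of this ring. Moreover $h_i\alpha=0$ for $i\geq2$ if $\alpha$ factors through $X$.

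Take $Y=X^k$. The left-normed commutator of the $k$ projections is sent to $1+\omega_k\pi$ plus terms with $i>k$, where $\pi:X^k\to X^{\wedge k}$ is the quotient map. This commutator factors through $\pi$, and the resulting Samelson product extends to a multiplicative map $\sigma:\mathcal J(X^{\wedge k})\to\mathcal JX$. On $(X^k)^m$ the map $\sigma$ becomes a product of $m$ such commutators, so there $h_k\sigma=\omega_kh_1$. The map from $(X^k)^m$ to the $m$th stage of $\mathcal J(X^{\wedge k})$ has a stable section, so the equation holds on each stage. Let $\Wh$ and $h$ be induced by $\sigma$ and $h_k$. Since $h_1$ induces stabilization, the lemma follows.
\end{proof}

\begin{lemma}\label{period}
For each $r\geq1$ there is an integer $d>0$ such that $s_r(J_n(Z))=s_r(J_{n+d}(Z))$ for all $Z$ and $n$.
\end{lemma}

\begin{proof}
The number $s_r(J_n(Z))$ is the dimension of the image of the map on $J_n(Z\wedge-)$ induced by
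$$\Sigma^{-1}S/p^r\longrightarrow S^0\stackrel{p^{r-1}}{\longrightarrow}S^0\longrightarrow S/p^r.$$
Apply (2.3c) to this composite.
\end{proof}

The next lemma realizes $K(1)$-local classes by maps of spaces, in degrees which are linear in the dimension. Adams maps are used in a similar way by Selick~\cite{Se} and Boyde~\cite{B1}.

\begin{lemma}\label{lift}
For each $r\geq1$ there are integers $N$ and $c$ with the following property. If $Z$ is a pointed finite complex of dimension at most $t$, and $n\geq4t+c$, then the map
$$\pi_n(\Sigma^NZ)[p^r]\longrightarrow J_n(\Sigma^NZ)[p^r]$$
is surjective.
\end{lemma}

\begin{proof}
We first note that if a finite spectrum $Y$ has its cells in dimensions $0$ to $u$, then $\pi_n(Y)\to J_n(Y)$ is onto for $n\geq2u+4$. Indeed, by Freudenthal's theorem the $n$-fold suspension of the Spanier--Whitehead dual of $Y$ is the suspension spectrum of a $3$-connected complex $A$. The map in question is
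$$[A,\Omega^\infty S^0]\to[A,\Omega^\infty L_{K(1)}S^0],$$
which is onto by (2.3d).

Let $P^m=S^{m-1}\cup_{p^r}e^m$. By (2.3c), for some $N'$ and $d>0$ there is a map of spaces $v:P^{N'+d}\to P^{N'}$ which is stably a $K(1)$-equivalence. Let $n\geq4t+2d+N'+14$ and let $y\in J_n(\Sigma^{N'}Z)[p^r]$. Choose $m\equiv N'\bmod d$ with
$$2t+5\leq n-m<2t+5+d.$$
Then $m\geq N'$ and $n\leq2(m-2)$. The class $y$ lifts along the pinch map to $J_n(P^{N'}\wedge Z)$, and then along an iterate of $v$ to $J_n(P^m\wedge Z)$. By the first paragraph, with $u=t+1$, it comes from a stable homotopy class of $P^m\wedge Z$. This complex is $(m-2)$-connected, so the class is represented by a map of spaces. We obtain a composite
$$x:S^n\to P^m\wedge Z\to P^{N'}\wedge Z\to S^{N'}\wedge Z$$
representing $y$. Its composite with $p^r\wedge1_Z$ is null, and hence the suspension $\Sigma x$ is killed by $p^r$. So we may take $N=N'+1$.
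\end{proof}

We can now reduce the conjecture to a question about smash powers.

\begin{proposition}\label{criterion}
Let $X$ be a connected finite complex such that $\Sigma X$ is rationally hyperbolic. Suppose that $X$ is a suspension, or that $H_*(X;\Z)$ has no $p$-torsion. Then there is a retract $W$ of a smash power of $\Sigma^\infty X$, with non-zero rational homology, which has the following property for every $r\geq1$. If $J_*(W^{\wedge j})$ has a summand $\Z/p^r$ for all $j$ in an infinite arithmetic progression, then $\Sigma X$ is $\Z/p^r$-hyperbolic.
\end{proposition}

\begin{proof}
Let $V=\tilde H_*(X;\Q)$, and let $x,y\in V$ be independent homogeneous elements. The graded Lie product $[y,x,\ldots,x]$ of any length is non-zero, since $y\otimes x\otimes\cdots\otimes x$ occurs in it with coefficient $1$. Hence $V'=\epsilon V^{\otimes(a+b)}\neq0$.

If $X$ is a suspension, put $m=1$ and $e=\epsilon$. Otherwise apply Lemma \ref{narrow} to $V'$, take a large $m>C$, and put $e=e_m\epsilon^{\otimes m}$. Here $S_m$ permutes the $m$ blocks of $a+b$ factors, so it commutes with $\epsilon^{\otimes m}$. In either case $e$ is an idempotent. Let $W$ be its image on the suspension spectrum of $X^{\wedge m(a+b)}$. This has non-zero rational homology.

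For $j\geq1$ put $k=jm(a+b)$ and $f=e^{\otimes j}$, so that
$$J_n(\Sigma W^{\wedge j})=fJ_n(\Sigma X^{\wedge k}).$$
Fix $r$, and let $N$ and $c$ be as in Lemma \ref{lift}. We claim that if $j$ is large and $n\geq4k\dim X+c$, then every element of $fJ_n(\Sigma X^{\wedge k})[p^r]$ comes from $\pi_n(\Sigma X^{\wedge k})[p^r]$.

If $X$ is a suspension, then $\Sigma X^{\wedge k}$ is an $N$-fold suspension for $k\geq N$, and the claim follows from Lemma \ref{lift}. In the other case, let $Y$ be the telescope of a self map of $\Sigma X^{\wedge k}$ which induces $f$. A homology calculation shows that $\Sigma X^{\wedge k}$ is the wedge of $Y$ and the corresponding telescope for $1-f$. The inclusion of $Y$, followed by the self map, stably identifies $Y$ with the image of $f$. The homology of $Y$ is torsion-free. By the choice of $e$ it lies in degrees $jm'+1$ to $j(m'+C)+1$, for some fixed $m'\geq m>C$. By Freudenthal's theorem, $Y$ is an $N$-fold suspension once $j$ is large. Applying Lemma \ref{lift} to $Y$ proves the claim.

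Apply Proposition \ref{lie} with $i=jm$, and define
$$\Theta:\pi_n(\Sigma X)\longrightarrow\bigoplus_{w\in\mathcal W_i}fJ_n(\Sigma X^{\wedge k}),\qquad \Theta(\xi)=(fb_wh(\xi))_w,$$
where $h$ is the map of Lemma \ref{hopf} followed by localization. Let $\eta\in fJ_n(\Sigma X^{\wedge k})[p^r]$ and let $w\in\mathcal W_i$. Lift $\eta$ by the claim, apply a self map of $\Sigma X^{\wedge k}$ inducing $a_w$, and then apply $\Wh$. This gives $\xi\in\pi_n(\Sigma X)[p^r]$. The $w'$-component of $\Theta(\xi)$ is $fb_{w'}\omega_ka_w\eta$, which is $\eta$ if $w'=w$ and zero otherwise. So $\Theta$ is surjective on the elements killed by $p^r$, and (2.1a) gives
$$s_r(\pi_n(\Sigma X))\geq|\mathcal W_{jm}|\cdot s_r(J_n(\Sigma W^{\wedge j})).$$

Now let $j$ be a large term of the progression. By Lemma \ref{period} the last factor is positive for some $n$ between $4k\dim X+c$ and $4k\dim X+c+d$. Hence there is a constant $C'$ such that, for each such $j$, we have $s_r(\pi_n(\Sigma X))\geq2^j$ for some $n\leq C'j$. Since the progression has bounded gaps, $\Sigma X$ is $\Z/p^r$-hyperbolic.
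\end{proof}

\begin{thm1}
Let $p$ be an odd prime and let $X$ be a connected finite complex such that $\Sigma X$ is rationally hyperbolic. Suppose that either
\begin{itemize}
\item[(i)] $H_*(X;\Z)$ has no $p$-torsion, or
\item[(ii)] $X$ is a suspension and its complex $K$-homology has no $p$-torsion.
\end{itemize}
Then $\Sigma X$ is $\Z/p^r$-hyperbolic for every $r\geq1$.
\end{thm1}

\begin{proof}
In case (i) the Atiyah--Hirzebruch spectral sequence collapses. So in both cases $K_*(X)$ is free. Let $W$ be as in Proposition \ref{criterion}. By the K\"unneth theorem $K_*(W)$ is free and non-zero, and $K_*(W^{\wedge j})$ is its $j$th tensor power over $K_*$.

Choose $i$ with $M=K_i(W)\neq0$, and let $g$ be the action of $\psi^\ell$ on $M$. By \eqref{chern} its eigenvalues are powers of $\ell$. For each integer $t$, the lattice $M^{\otimes j}$ with the operator $\ell^tg^{\otimes j}$ is a direct summand of $K_{ij+2t}(W^{\wedge j})$ with the operator $\psi^\ell$.

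By Theorem C, for all $j$ in an infinite arithmetic progression there is a unit $u$ such that the cokernel of $g^{\otimes j}-u$ has a summand $\Z/p^r$. This property depends only on $u$ modulo $p^{r+1}$, so we may take $u=\ell^{-t}$. Put $n=ij+2t$. By (2.3a) there is an exact sequence
$$0\to{\rm coker}(\psi^\ell-1)\to J_{n-1}(W^{\wedge j})\to\ker(\psi^\ell-1)\to0,$$
where the cokernel is taken on $K_n(W^{\wedge j})$ and the kernel on $K_{n-1}(W^{\wedge j})$. The kernel is free, so the sequence splits. Thus $J_{n-1}(W^{\wedge j})$ has a summand $\Z/p^r$, and Proposition \ref{criterion} completes the proof.
\end{proof}

\section{Suspensions at an arbitrary prime}
We now allow $p=2$, and we allow torsion in $K$-theory. In place of Theorem C we use the summands of Lemma \ref{narrow}, which turn out to be wedges of spheres up to a bounded power of $p$. In the two lemmas below we work in the $K(1)$-local category.

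\begin{lemma}\label{isogeny}
Given $C,s\geq0$ there is an integer $c\geq1$ with the following property. Let $Z$ be a finite spectrum whose rational homology lies in degrees $0$ to $C$, and suppose that $p^s$ kills the torsion of $K_*(Z)$. Let $U$ be the wedge of spheres with the same rational homology. Then there are $K(1)$-local maps $f:Z\to U$ and $g:U\to Z$ such that $fg=p^c$ and $gf=p^c$.
\end{lemma}

\begin{proof}
Let $0\leq i\leq C$, and let $\Lambda_i$ be the image of $J_i(Z)$ in $K_i(Z)\otimes\Q$. It is fixed by $\psi^\ell$, so it lies in the summand $H_i(Z;\Q_p)$ of \eqref{chern}. For $z\in K_i(Z)$ put
$$y=p^s\prod_{0<|t|\leq C}(\psi^\ell-\ell^t)\,z.$$
Then $\psi^\ell y=y$. Rationally $y=\kappa z_i$, where $z_i$ is the component of $z$ in $H_i(Z;\Q_p)$ and $\kappa=p^s\prod(1-\ell^t)\neq0$. The realification of $y$ is fixed by $\psi^\ell$, so by (2.3a) it comes from $J_i(Z)$. Its complexification is $y+\psi^{-1}y$, which is rationally $2y$. Hence $2\kappa z_i\in\Lambda_i$.

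Thus $\Lambda_i$ is a lattice spanning $H_i(Z;\Q_p)$. Lifting bases of the $\Lambda_i$ gives a map $g:U\to Z$ which is injective on $K_*$, with cokernel killed by $2\kappa p^s$. So if $Y$ is the cofibre of $g$, then $K_*(Y)$ is finite in each degree and killed by some $p^u$, where $u$ depends only on $C$ and $s$.

The $K$-module $K\wedge Y$ is a wedge of suspensions of modules $K/p^i$ with $i\leq u$, so its identity map is killed by $p^u$. We have $KO\wedge C\eta\simeq K$ and $\eta^3=0$ in $\pi_*KO$. Hence $KO\wedge Y$ is a retract of $KO\wedge C(\eta^3)\wedge Y$, which is built from three suspensions of $K\wedge Y$. By (2.3a) the identity map of $Y$ is killed by $p^{6u}$. It follows that there are maps $f_1,f_2:Z\to U$ with $gf_1=p^{6u}$ and $f_2g=p^{6u}$. Take $f=f_2gf_1$ and $c=12u$, where we may assume $u\geq1$.
\end{proof}

\begin{lemma}\label{exponent}
Given $C\geq0$ and $c\geq1$ there is an integer $r_0$ with the following property. Let $U$ be a finite wedge of spheres of dimensions between $0$ and $C$, at least one of which has dimension $0$. Let $f:Z\to U$ and $g:U\to Z$ be $K(1)$-local maps with $fg=p^c$ and $gf=p^c$. Then for each $r\geq r_0$, some $J_n(Z)$ has exponent exactly $p^r$.
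\end{lemma}

\begin{proof}
Put $s=2c$, and choose $c'$ with $p^{c'}>C+1$. Write $J_n(Y;p^s)$ for $J_n(Y\wedge S/p^s)$. Let
$$\rho:J_n(Y)\to J_n(Y;p^s),\qquad \partial:J_{n+1}(Y;p^s)\to J_n(Y)$$
be the reduction and boundary maps. By (2.3c), choose $v_1$-self maps of $S/p^s$ and $S/p^{s+c'}$ which have the same degree $d$ and commute with the reduction and inclusion maps between these spectra. We may assume that $qp^{c'}$ divides $d$.

For $v>v_p(d)$ put $n_v=dp^{v-1-v_p(d)}-1$. These integers are congruent modulo $d$. So the self maps identify the groups $J_{n_v}(Y;p^s)$ for different $v$, naturally in $Y$, and likewise in degree $n_v+1$. Write $n=n_v$. By (2.3b), the group $J_n(S^0)$ is cyclic of order $p^v$, and $p^{c'}$ kills $J_{n+i}(S^0)$ for $0<|i|\leq C+1$.

We show that, for $Y=S^i$ with $0\leq i\leq C$, these identifications preserve the image of $\rho$ and the kernel of $\partial$. Since $p^{c'}$ kills $J_{n-1}(S^i)$, the image of $\rho$ is the image of $J_n(S^i;p^{s+c'})\to J_n(S^i;p^s)$, which is preserved. For $i\geq1$, the kernel of $\partial$ is the image of $\rho$ for $S^{i-1}$. For $i=0$ it is the kernel of $J_{n+1}(S^0;p^s)\to J_{n+1}(S^0;p^{s+c'})$, since $p^{c'}$ kills $J_{n+1}(S^0)$. So it too is preserved. We therefore obtain identifications of the groups $J_n(U)/p^s$, and of the groups $J_n(U)[p^s]$, for different $v$. They respect the wedge summands and are the same on summands of equal dimension.

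Let $I\subseteq J_n(U)$ be the image of $f_*$, and let $I'\subseteq J_n(U)$ be the kernel of $g_*$. The cofibre $Y_1$ of $f$ and the fibre $Y_2$ of $g$ have homotopy groups killed by $p^s$. Thus $\rho$ is injective for $Y_1$ and $\partial$ is surjective for $Y_2$. It follows that
\begin{align*}
I&=\rho^{-1}\ker\bigl(J_n(U;p^s)\to J_n(Y_1;p^s)\bigr),\\
I'&=\partial\,{\rm im}\bigl(J_{n+1}(Y_2;p^s)\to J_{n+1}(U;p^s)\bigr).
\end{align*}
So our identifications preserve $I/p^sJ_n(U)$ and $I'$.

Let $U_0$ be the wedge of the $0$-spheres in $U$. A choice of generator of $J_n(S^0)$ identifies $J_n(U_0)$ with $\Lambda/p^v\Lambda$, where $\Lambda$ is a fixed non-zero free $\Z_p$-module. Suppose that $v\geq s$. The projection of $I$ to $J_n(U_0)$ is $\Lambda_1/p^v\Lambda$, and $I'\cap J_n(U_0)=p^{v-s}\Lambda_2/p^v\Lambda$, for lattices $\Lambda_1,\Lambda_2$ between $p^s\Lambda$ and $\Lambda$. On $U_0$ the identifications above are multiplications by unit scalars, so $\Lambda_1$ and $\Lambda_2$ do not depend on $v$. Let $t$ be the least integer with $p^t\Lambda_1\subseteq\Lambda_2$. Then $|t|\leq s$.

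Let $u\geq c'$. Then $p^{c+u}J_n(Z)=g_*(p^uI)$, and $p^u$ kills the summands of $J_n(U)$ coming from spheres of positive dimension. Hence $p^{c+u}J_n(Z)=0$ if and only if $p^u\Lambda_1\subseteq p^{v-s}\Lambda_2$, that is, if and only if $u\geq v-s+t$. So whenever $v>2s+c'+v_p(d)$, the exponent of $J_{n_v}(Z)$ is exactly $p^{v+c-s+t}$. As $v$ varies we obtain every $p^r$ with $r>c+2s+c'+v_p(d)$.
\end{proof}

\begin{thm2}
Let $X$ be a connected finite complex such that $\Sigma X$ is rationally hyperbolic. Suppose that $X$ is a suspension, or that $H_*(X;\Z)$ is torsion-free. Then $\Sigma X$ is $\Z/p^r$-hyperbolic for all but finitely many prime powers $p^r$.
\end{thm2}

\begin{proof}
Theorem A deals with every odd prime at which $H_*(X;\Z)$ has no torsion, and this excludes only finitely many primes. So it suffices to fix a prime $p$ and prove the result for all large $r$.

Let $W$ be as in Proposition \ref{criterion}. As a $K$-module, $K\wedge W$ is a finite wedge of suspensions of $K$ and of modules $K/p^i$, with $i\leq s$, say. Hence $p^s$ kills the torsion of $K_*(W^{\wedge j})$ for every $j$. Apply Lemma \ref{narrow} to $H_*(W;\Q)$. For large $j$, let $Z_j$ be the image of $e_j$ on $W^{\wedge j}$, shifted so that its lowest non-zero rational homology is in degree $0$. The rational homology of $Z_j$ lies in degrees $0$ to $C$, and neither $C$ nor $s$ depends on $j$.

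By Lemmas \ref{isogeny} and \ref{exponent} there is an integer $r_0$, independent of $j$, such that for each $r\geq r_0$ some $J_n(Z_j)$ has exponent $p^r$. Such a group has a summand $\Z/p^r$. Since $Z_j$ is a retract of a shift of $W^{\wedge j}$, Proposition \ref{criterion} shows that $\Sigma X$ is $\Z/p^r$-hyperbolic for all $r\geq r_0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ad} J. F. Adams, On the groups $J(X)$ IV, \emph{Topology} 5 (1966), 21--71.
\bibitem{An} H. H. Andersen, $p$-filtrations and the Steinberg module, \emph{J. Algebra} 244 (2001), 664--683.
\bibitem{BCHST} S. Basu, S. Chenery, R. Huang, L. Stanton and S. Theriault, Local inertness of Poincar\'e duality complexes, arXiv:2608.17563.
\bibitem{BR} A. Berele and A. Regev, Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras, \emph{Adv. Math.} 64 (1987), 118--175.
\bibitem{BS} J. M. Boardman and B. Steer, On Hopf invariants, \emph{Comment. Math. Helv.} 42 (1967), 180--221.
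\bibitem{Bo} A. K. Bousfield, The localization of spectra with respect to homology, \emph{Topology} 18 (1979), 257--281.
\bibitem{B1} G. Boyde, $p$-hyperbolicity of homotopy groups via $K$-theory, arXiv:2101.04591.
\bibitem{B2} G. Boyde, $\Z/p^r$-hyperbolicity via homology, arXiv:2106.03516.
\bibitem{Br} W. Browder, Torsion in $H$-spaces, \emph{Ann. of Math.} 74 (1961), 24--51.
\bibitem{CM} \emph{A counterexample to Moore's conjecture}, preprint, arXiv:2612.21622.
\bibitem{EJ} K. Erdmann and M. Johnson, Lie powers of the natural module for $\GL(2,K)$, arXiv preprint, May 2011.
\bibitem{Ho} G. Hochschild, Simple algebras with purely inseparable splitting fields of exponent 1, \emph{Trans. Amer. Math. Soc.} 79 (1955), 477--489.
\bibitem{HS} M. J. Hopkins and J. H. Smith, Nilpotence and stable homotopy theory II, \emph{Ann. of Math.} 148 (1998), 1--49.
\bibitem{H} R. Huang, Local hyperbolicity, inert maps and Moore's conjecture, arXiv:2504.09787.
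\bibitem{HT} R. Huang and S. Theriault, Exponential growth in the rational homology of free loop spaces and in torsion homotopy groups, arXiv:2105.04426.
\bibitem{HW} R. Huang and J. Wu, Exponential growth of homotopy groups of suspended finite complexes, arXiv:1706.02918.
\bibitem{HWY} R. Huang, J. Wu and J. Yang, Counterexamples to the Barratt conjecture at the prime two, arXiv:2612.20061.
\bibitem{Ja} G. D. James, On the decomposition matrices of the symmetric groups II, \emph{J. Algebra} 43 (1976), 45--54.
\bibitem{J} J. C. Jantzen, \emph{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.
\bibitem{LLW} J. Li, F. Lei and J. Wu, Module structure on Lie powers and natural coalgebra-split sub Hopf algebras of tensor algebras, arXiv:1002.0434.
\bibitem{M} J. P. May, \emph{$E_\infty$ ring spaces and $E_\infty$ ring spectra}, Lecture Notes in Math. 577, Springer, 1977.
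\bibitem{Mu} G. E. Murphy, The idempotents of the symmetric group and Nakayama's conjecture, \emph{J. Algebra} 81 (1983), 258--265.
\bibitem{Ra} D. C. Ravenel, \emph{Nilpotence and periodicity in stable homotopy theory}, Princeton Univ. Press, 1992.
\bibitem{Re} C. Reutenauer, \emph{Free Lie algebras}, Oxford Univ. Press, 1993.
\bibitem{Se} P. Selick, On conjectures of Moore and Serre in the case of torsion-free suspensions, \emph{Math. Proc. Cambridge Philos. Soc.} 94 (1983), 53--60.
\bibitem{SW} P. Selick and J. Wu, On natural coalgebra decompositions of tensor algebras and loop suspensions, \emph{Mem. Amer. Math. Soc.} 148 (2000), no. 701.
\end{thebibliography}

\end{document}
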